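\documentclass[aps,pre,onecolumn,amsmath,amsfonts,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\msc}{m_{\rm sc}}

\begin{document}

\title{How far a small-world network follows random matrix theory: a law for the spectral rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\Delta_3$ statistic of small-world networks with $N$ nodes, mean degree $k$ and rewiring probability $p$. We take the independent-edge form of the Watts--Strogatz model, with $pk$ and $N/k$ at least small powers of $N$. From one level spacing up to almost the width of the spectrum, we prove that $\Delta_3(L)$ is asymptotically the random matrix curve plus $(L/L_0)^4$. The range $L_0$ is of order $(N^3pk)^{1/4}$, with an explicit constant. A qualitative measure of randomness in networks thus becomes a quantitative one.
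\end{abstract}

\maketitle

Networks in biology, technology and society combine local order with connections that look accidental \cite{AB}. The model of Watts and Strogatz (WS) controls this mixture by one number, the probability $p$ with which an edge of a ring lattice is rewired \cite{WS}. It is therefore a natural place to ask whether the amount of randomness in a network can be read from the eigenvalues of its adjacency matrix.

Jalan and Bandyopadhyay proposed to use the spectral rigidity $\Delta_3(L)$ for this purpose \cite{JB}. In simulations with $2000$ nodes of mean degree $20$, they saw $\Delta_3(L)$ follow the Gaussian orthogonal ensemble (GOE) over a range of $L$ that grows with $p$. They could detect no further growth beyond $p\approx0.05$. The same statistic has been computed numerically for many other networks \cite{JB07,Jalan,Dettmann,review}. To our knowledge, no formula for the range has been derived, and the GOE behavior of small-world networks has not been proved.

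For WS networks of growing degree, the global semicircle law was established recently by Meunier and O'Rourke \cite{MO}. More is known for networks without a lattice. GOE statistics on the scale of a few spacings hold for Erd\H{o}s--R\'enyi graphs \cite{EKYY,HLY,BCHHK} and for random regular graphs \cite{RRG}. On longer scales, sparsity \cite{ST} and a band structure of the variances \cite{EK,LX} each produce additional fluctuations. The closest result to ours is due to He \cite{He}. For Erd\H{o}s--R\'enyi graphs of mean degree $N^\epsilon\le k\le N^{1-\epsilon}$, he showed that the fluctuations of the resolvent trace cease to be those of the GOE at about $\sqrt{Nk}$ spacings. He also found the leading fluctuation of the eigenvalue staircase. The error in the latter is a positive power of $N$, which is too large to determine $\Delta_3$.

In this paper we find $\Delta_3(L)$ with an error that tends to zero throughout the GOE range, together with the end of that range and the form of the departure. The result includes Erd\H{o}s--R\'enyi graphs, for which it also appears to be new. There the range is $(N^3k)^{1/4}$, much longer than $\sqrt{Nk}$.

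We use the formulation of the WS model by Song and Wang, in which edges are independent \cite{SW}. Let $A_0$ be the adjacency matrix of a ring of $N$ nodes, each joined to $k/2$ neighbors on either side. Two distinct nodes are connected with probability $p_0=pk/(N-1)$ if they are not neighbors in $A_0$, and with probability $p_1=1-p+p_0$ if they are. The mean degree is $k$, and $p=1$ gives the Erd\H{o}s--R\'enyi graph. We divide the adjacency matrix by $q$, where
\begin{equation}
q^2=kp_1(1-p_1)+(N-1-k)p_0(1-p_0)=pk(2-p)[1+O(k/N)],
\end{equation}
and call the result $H$. Its eigenvalues are $\lambda_\nu$, its normalized eigenvectors are $u_\nu$, and $\mathcal N(E)$ counts the eigenvalues below $E$. The ensemble average is $\E$. We write bulk energies as $E=-2\cos\theta$ with $0<\theta<\pi$.

Fix a compact interval $I\subset(-2,2)$ of positive length. The spectrum is unfolded with the smooth part of the mean staircase. By this we mean any deterministic function $\Nb$ on a fixed neighborhood of $I$ such that
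\begin{equation}
|\Nb-\E\mathcal N|\le N^{o(1)},\qquad |\partial_E^r\Nb|\le N^{1+o(1)}\quad\text{for each fixed }r.
\label{unfold}
\end{equation}
We shall see that such functions exist and are increasing. The unfolded staircase is $\mathsf n(x)=\mathcal N(\Nb^{-1}(x))$, and
\begin{equation}
\Delta_3(L;x)=\frac1L\min_{a,b}\int_x^{x+L}[\mathsf n(y)-ay-b]^2\,dy .
\end{equation}
Averaging over the ensemble and over $x$, uniform in $\Nb(I)$, gives $\Delta_3(L)$. The same quantity for the GOE bulk process of unit density is $\Delta_3^{\rm GOE}(L)$, which grows as $\pi^{-2}\ln L$ \cite{DM}.

Our result is the following. {\it Fix $\epsilon,\tau>0$, and let $p\in(0,1]$ and $k$ depend on $N$ so that $pk\ge N^\epsilon$ and $k\le N^{1-\epsilon}$. Then, as $N\to\infty$, uniformly for $1\le L\le N^{1-\tau}$,
\begin{equation}
\Delta_3(L)=\Delta_3^{\rm GOE}(L)+[1+o(1)]\Big(\frac{L}{L_0}\Big)^4+o(1),
\qquad
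\frac1{L_0^4}=\frac{\pi^2}{720\,N^3k}\sum_{n\ge2}v_n\langle h_n^2\rangle .
\label{main}
\end{equation}
Here $h_n=\frac14(\sin^{-2}\theta\,\partial_\theta)^2\sin n\theta$, the bracket is the average over $I$ with the semicircle weight, and
\begin{equation}
\alpha=\frac{1-p}{2-p},\qquad v_2=\frac1{2p(2-p)}-2\alpha^2,\qquad
v_n=\frac{2\alpha^n}{\pi n}\int_{-\infty}^\infty\Big(\frac{\sin t}t\Big)^ndt\quad(n\ge3).
\label{vn}
\end{equation}}
Since $1/8\le pv_2\le1/2$ and $0\le v_n\le2^{-n}$ for $n\ge3$, the range $L_0$ is of order $(N^3pk)^{1/4}$. For $\tau<\epsilon/4$, Eq.~(\ref{main}) covers both sides of the crossover.

The proof has seven steps. The first four give the covariance of resolvent traces. It consists of a GOE part and a much larger part that is smooth in the energy, and we must show that the corrections to the large part are smooth as well. The last three steps compute how $\Delta_3$ changes when $L$ is doubled.

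We write $X\prec Y$, or $X=O_\prec(Y)$, if for all fixed $a,b>0$ and large $N$ we have $|X|\le N^aY$ with probability at least $1-N^{-b}$, uniformly in all indices and parameters. All variables below are bounded by a power of $N$, so such bounds pass to expectations. Let $G(z)=(H-z)^{-1}$ and $g=N^{-1}\Tr G$, where $\re z$ lies in an arbitrary fixed compact part of $(-2,2)$ and $\eta=|\im z|\le2$. A prime means evaluation at a second parameter $z'$, and $\eta$ is then the smaller of $|\im z|$ and $|\im z'|$. A dot denotes a derivative.

In the {\it first step} we construct a deterministic approximation to $G$. Write $H=D+W$ with $D=\E H$. The variances $S_{ij}$ and the cumulants $\kappa^{(r)}_{ij}$ of $W_{ij}$ satisfy
\begin{equation}
S_{ii}=0,\qquad\sum_jS_{ij}=1,\qquad S_{ij}\le q^{-2},\qquad|\kappa^{(r+1)}_{ij}|\le C_rq^{1-r}S_{ij}.
\label{S}
\end{equation}
Split $S=S_0+\beta J/N$, where $J$ is the matrix of ones and $\beta=Np_0(1-p_0)/q^2$. The matrix $S_0$ equals $(\alpha/k)A_0+O(1/N)$ up to ring distance $k/2$ and vanishes beyond. Its rows sum to $1-\beta$, and its absolute row sums are below $0.6$. Hence $(1-\mu S_0)^{-1}$ has bounded absolute row sums for $|\mu|\le3/2$. So does $(1-\mu S)^{-1}$ if also $|1-\mu|\ge c$, because the two differ by a bounded multiple of $J/N$.

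Consider $(D-\xi)^{-1}$ for $|\xi|\le C$ and $\im\xi\ge c$. The constant vector contributes a bounded multiple of $J/N$. The other eigenvalues of the circulant matrix $D$ are $\gamma\sin[(k+1)t]/\sin t-p_1/q$, with $\gamma=(1-p)/q$, $t=\pi l/N$ and $0<l<N$. They are $O(1/(q\sin t))$, so
\[
(D-\xi)^{-1}_{ab}=-\delta_{ab}/\xi+O(q^{-1}\ln N).
\]
We claim that the absolute row sums are $O(\ln N)$. We may assume $\gamma>0$ and absorb $p_1/q$ into $\xi$. With $u=\gamma^{-1}\sin t$ and $\phi=(k+1)t-\pi/2$, the eigenvalues of the resolvent are
\[
\frac u{\cos\phi-\xi u}=\sum_{n\in\mathbb Z}c_n(u)e^{in\phi},\qquad
c_n(u)=-\frac{u\,\varrho^{|n|}}{\sqrt{\xi^2u^2-1}},
\]
where $\varrho=\xi u-\sqrt{\xi^2u^2-1}$ and $|\varrho|<1$. From $2\xi u=\varrho+1/\varrho$ we get $|\varrho|\le(1+c|u|)^{-1}$. Also $|\xi^2u^2-1|\ge c(1+u^2)$. It follows that
\[
|nc_n|+|\partial_uc_n|\le C/(1+|nu|)\qquad(n\ne0),
\]
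and $c_0+1/\xi$ obeys the same bounds as $c_1$. As a function of $t\in[0,2\pi]$, $c_n$ therefore satisfies $\|c_n\|_2\|\partial_tc_n\|_2\le Cn^{-2}$. By Carlson's inequality, $\sum_l|\hat f_l|\le|\hat f_0|+C(\|f\|_2\|\dot f\|_2)^{1/2}$, its Fourier coefficients have absolute sum at most $C/|n|$. Neither multiplication by $e^{in\phi}$ nor sampling at $t=\pi l/N$ increases this sum. At the relevant sample points $|u|\ge c/N$, so the terms with $|n|>N^2$ are negligible. Summing over $n$ proves the claim.

Let $\msc$ be the Stieltjes transform of the semicircle law. It satisfies $\msc=-1/(z+\msc)$ and $\msc(E+i0)=e^{i\theta}$, and $|1-\msc^2|\ge c$ in the bulk. By Rouch\'e's theorem the equations
\[
M=(D-z-m)^{-1},\qquad m=N^{-1}\Tr M
\]
have a solution $m=\msc+O_\prec(1/q)$. It continues analytically from $\im z>0$ to a fixed distance across the real axis. For $\im z<0$ we use the complex conjugate solution. We call a deterministic function {\it regular} if it has such a continuation in each variable. Bounds on regular functions are understood on the continued domain, so they hold for derivatives too. We have shown that $M_{aa}=m$ and
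\begin{equation}
\sum_b|M_{ab}|\prec1,\qquad M_{ab}\prec\frac1q\quad(a\ne b),\qquad
\sum_i|M_{ai}M'_{ic}-mm'\delta_{ai}\delta_{ic}|\prec\frac1q .
\label{M}
\end{equation}

In the {\it second step} we set up an expansion for $Y=G-M=-M(W+m)G$. The cumulant formula \cite{KKP,HKR} gives, for a smooth function $F$ of $W$,
\begin{equation}
\E[Y_{ab}F]=-\sum_iM_{ai}\,\E\Big[mG_{ib}F+\sum_j\sum_{r=1}^R\frac{\kappa^{(r+1)}_{ij}}{r!}\,\partial_{ij}^r(G_{jb}F)\Big],
\label{cum}
\end{equation}
where $\partial_{ij}G_{cd}=-G_{ci}G_{jd}-G_{cj}G_{id}$. The remainder for each $i,j$ is at most $C_R\E|W_{ij}|^{R+2}$ times the expected supremum of the next derivative over $|W_{ij}|\le1/q$. We use Eq.~(\ref{cum}) only when the entries of $G$ are $\prec q^{1/10}$. By the resolvent identity, such a bound survives a change of one $W_{ij}$ by $2/q$. For large fixed $R$ the remainder is thus below any prescribed power of $1/N$, and we omit it. Recursive use of such expansions for sparse matrices goes back to Refs.~\cite{LS,He}. Equation (\ref{M}) allows the following simple bookkeeping.

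Consider polynomials of bounded degree in the entries of $Y$ and $Y'$, with regular coefficients. The {\it norm} of a polynomial is the absolute sum of its coefficients. Let $\cP_n$ be the class of polynomials whose part of degree $r$ has norm $\prec\min(1,q^{r-n})$ for every $r$. Thus each factor $Y$ and each factor $1/q$ counts as one {\it order}. Let $\cP_n^-$ be the subclass in which the part of degree $n$ has norm $\prec1/q$. Put $T_s(z)=\Tr G^s-\E\Tr G^s$ for $s=1,2$, and let a tilde stand for either of the two parameters. We claim that for every monomial $P$ of degree $n\ge1$,
\begin{align}
\E P&=\E[P^-+P^W],\label{red1}\\
\E[P\,T_s(z')]&=\E[(P^-+P^W)T_s(z')]+\partial_{z'}^s\E Q.\label{red2}
\end{align}
Here $P^-\in\cP_n^-$ and $Q\in\cP_{n+1}$. The polynomial $P^W$ is a combination, of total weight $O(1)$, of terms $N^{-1}(Y\tilde Y)_{bd}$ times a monomial of degree $n-2$. It is absent for $n=1$. In Eq.~(\ref{red2}), $P$, $P^-$ and $P^W$ involve $z$ only.

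To prove this, write $P=Y_{ab}F$, exchanging the names $z,z'$ if needed, and apply Eq.~(\ref{cum}). Take a term with $r$ derivatives, which hit $h$ of the $n-1$ factors of $F$. Call a factor a {\it leg} if exactly one of its two indices is the symbol $j$, and let there be $l$ legs. Substitute $G=M+Y$. If some leg becomes an $M$, the sum over $j$ gains $q^{-2}$ by Eqs.~(\ref{S}) and (\ref{M}). Otherwise each leg gives a factor $Y$. The order of the term is therefore at least
\begin{equation}
(r-1)+(n-1-h)+\min(2,l)=n-2+(r-h)+\min(2,l).
\label{count}
\end{equation}
An untouched $G_{jb}$ is a leg, and each factor of $F$ that is hit exactly once produces a leg. So $l\ge2$ if $r=h$, and $l\ge1$ if $r=h+1$, with one exception. The exception is $G_{jj}G_{ib}F$, which combines with $mG_{ib}F$ into $Y_{jj}G_{ib}F$. All terms thus lie in $\cP_n$.

When $T_s(z')$ is present there are further terms, containing $\partial_{ij}^tT_s(z')=-2\partial_{z'}^s\partial_{ij}^{t-1}G'_{ij}$ with $t\ge1$. They define $Q$. For these terms $r-h\ge1$. If $r-h=1$, both $G_{jb}$ and $G'_{ij}$ occur. If $r-h=2$, at least one of them occurs. By Eq.~(\ref{count}), $Q\in\cP_{n+1}$.

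It remains to treat the part of degree $n$. Write $\simeq$ for equality in expectation up to $\cP_n^-$ and terms of type $Q$. Only $r=1$ matters, and Eq.~(\ref{M}) gives
\begin{equation}
Y_{ab}F\simeq m^2\delta_{ab}\sum_jS_{aj}Y_{jj}F
+\sum_{\tilde Y_{cd}\text{ in }F}m\tilde m\sum_jS_{aj}Y_{jb}\big(\delta_{ac}\tilde Y_{jd}+\delta_{ad}\tilde Y_{jc}\big)\frac F{\tilde Y_{cd}} .
\label{lead}
\end{equation}
If $j$ differs from all other indices present, this relation reads
\[
Y_{jj}F\simeq m^2\sum_iS_{ji}Y_{ii}F,\qquad
Y_{jb}\tilde Y_{jd}F_0\simeq m\tilde m\sum_iS_{ji}Y_{ib}\tilde Y_{id}F_0,
\]
for a monomial $F_0$ of degree $n-2$. Sum the first relation against row $a$ of $S(1-m^2S)^{-1}$, and the second against row $a$ of $S_0(1-m\tilde mS_0)^{-1}$. These rows have entries $O(q^{-2})$, so the boundedly many exceptional $j$ contribute only to $\cP_n^-$. We obtain
\[
\sum_jS_{aj}Y_{jj}F\simeq0,\qquad
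\sum_jS_{aj}Y_{jb}\tilde Y_{jd}F_0\simeq\frac{\beta}{1-(1-\beta)m\tilde m}\,\frac{(Y\tilde Y)_{bd}}N\,F_0 .
\]
Inserting these into Eq.~(\ref{lead}) proves Eqs.~(\ref{red1}) and (\ref{red2}). The terms in $P^W$ are small by the Ward identity $\sum_j|G_{jb}|^2=\im G_{bb}/\im z$. It gives $N^{-1}(Y\tilde Y)_{bd}\prec1/(N\eta)$ whenever the entries of $G$ and $G'$ are $\prec1$.

The {\it third step} is the local law. For every fixed $\delta>0$,
\begin{equation}
Y_{ab}\prec\Lambda:=\frac1q+\frac1{\sqrt{N\eta}}\qquad(\eta\ge N^{-1+\delta}).
\label{ll}
\end{equation}
Put $\Lambda_0=q^{-1}+N^{-\delta/2}$, and fix $\zeta>0$ so small that $\vartheta=N^{3\zeta}\Lambda_0^{1/4}\le\Lambda_0^{1/5}$. We assume Eq.~(\ref{ll}) at a height $\eta_1$ and prove it down to $\eta_1N^{-\zeta}$. Boundedly many such steps suffice.

We begin with a bound on submatrices, an idea used for band matrices in Ref.~\cite{YYY}. For real unit vectors $v$ supported on at most $1+1/\Lambda_0$ nodes, the assumption gives $v^{\sf T}Gv\prec1$ at height $\eta_1$, simultaneously for all such $v$. The function $\eta|v^{\sf T}Gv|$ increases with $\eta$, because $|\partial_\eta v^{\sf T}Gv|\le|v^{\sf T}Gv|/\eta$. So at the new heights all principal submatrices of this size have norm $\prec N^\zeta$. In particular, the $\lfloor1/\Lambda_0\rfloor$ largest values of $|G_{jb}|^2$ in a column have sum $\prec N^{2\zeta}$, and each other value is $\prec N^{2\zeta}\Lambda_0$. Hence
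\begin{equation}
G_{ab}\prec N^\zeta,\qquad\sum_jS_{ij}|G_{jb}|^2\prec N^{2\zeta}\Lambda_0 .
\label{crude}
\end{equation}

Next define
\[
\Pi_{ab}=Y_{ab}-\sum_{ij}M_{ai}S_{ij}Y_{jj}G_{ib},
\]
and use Eq.~(\ref{cum}) with $F=\Pi_{ab}^{n-1}\overline\Pi{}_{ab}^{\,n}$ to compute $\E|\Pi_{ab}|^{2n}$. Each remaining term with $r=1$ contains $G_{jb}$ and gains $\Lambda_0^{1/2}$ from Eq.~(\ref{crude}). A term with $r\ge2$ carries $q^{1-r}\le\Lambda_0^{(r+1)/4}$. Also $\partial_{ij}^t\Pi_{ab}\prec N^{(t+2)\zeta}$. A term in which $h\le r$ factors of $F$ are hit is therefore $\prec\vartheta^{h+1}\E|\Pi_{ab}|^{2n-1-h}$. As $n$ is arbitrary, the H\"older and Markov inequalities give $\Pi_{ab}\prec\vartheta$. By a net argument this holds simultaneously at all the new heights.

Let $y$ be the largest $|Y_{ab}|$. By Eq.~(\ref{M}),
\[
Y_{ab}=m^2\delta_{ab}\sum_jS_{aj}Y_{jj}+\Pi_{ab}+O\big(N^{o(1)}(y/q+y^2)\big).
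\]
Inverting $1-m^2S$ gives $y\prec\vartheta+y^2$. Since $y\prec\Lambda_0$ at $\eta_1$, continuity in $\eta$ gives $y\prec\vartheta$. At the starting height $\eta=2$ no assumption is needed. There $\|G\|,\|M\|\le1/2$, so Eq.~(\ref{crude}) is immediate and $y\le\max|\Pi_{ab}|+y/4$.

Finally, let $y_n=q^{-1}+\max_{ab}(\E|Y_{ab}|^{2n})^{1/2n}$. Equation (\ref{red1}) for $P=|Y_{ab}|^{2n}$, with $z'=\bar z$, gives
\[
y_n^{2n}\prec q^{-1}y_n^{2n-1}+\vartheta\,y_n^{2n}+(N\eta)^{-1}y_n^{2n-2}.
\]
Thus $y_n\prec\Lambda$ for every $n$, which proves Eq.~(\ref{ll}). Monotonicity in $\eta$ then gives $G_{ab}\prec1+1/(N\eta)$ for all $\eta>0$. Consequently bulk eigenvectors satisfy $u_\nu(a)^2\prec1/N$, and a bulk interval of length $1/N$ contains $O_\prec(1)$ eigenvalues.

In the {\it fourth step} we find the mean and covariance of the traces for $N^{-1+\delta}\le\eta\le1$. Given an element of $\cP_n$, apply Eq.~(\ref{red1}) to its monomials of degree $n,n-1,\dots,1$ in turn. What remains is a regular constant $\prec q^{-n}$, terms of type $P^W$, and an element of $\cP_{n+1}$. We repeat this until $\Lambda^n$ is negligible. The result is
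\begin{equation}
\E P=\chi+O_\prec\Big(\frac{\Lambda^{n-2}}{N\eta}\Big),\qquad\chi\text{ regular},\quad\chi\prec q^{-n}\qquad(P\in\cP_n,\ n\ge2).
\label{iter}
\end{equation}
When only $z$ occurs, $P^W$ is smaller. Indeed, $G^2=\dot G$, so Cauchy's estimate and Eq.~(\ref{M}) give $(Y^2)_{bd}\prec1+\Lambda/\eta$. The same iteration of Eqs.~(\ref{red1}) and (\ref{red2}), started from $g-m\in\cP_1$, therefore gives
\begin{align}
\E\Tr G&=N\hat m(z)+O_\prec(1+\Lambda/\eta),\label{mean}\\
\E[T_1(z)T_s(z')]&=N\partial_{z'}^s\E Q+O_\prec(1+\Lambda/\eta)\,\|T_s(z')\|_2 .\label{cov0}
\end{align}
Here $\|\cdot\|_r$ is the $L^r$ norm of a random variable. The constants drop out of Eq.~(\ref{cov0}) because $\E T_s=0$. The function $\hat m=\msc+O_\prec(1/q)$ is regular. It can be taken independent of $\delta$, since constants of high order $n$ are $\prec q^{-n}$. In the first expansion, Eq.~(\ref{lead}) returns $m^2(g-m)$, and all other nonconstant terms lie in $\cP_2$. Hence, up to an element of $\cP_3$,
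\begin{equation}
(1-m^2)Q=\frac2N\sum_{aij}M_{ai}\sum_{r\ge t\ge1}\frac{\kappa^{(r+1)}_{ij}}{t!\,(r-t)!}\,\partial_{ij}^{r-t}G_{ja}\;\partial_{ij}^{t-1}G'_{ij}.
\label{Q}
\end{equation}

To evaluate this we need the first two moments of $Y$. We write $\E\cP_n$ for the expectation of some element of $\cP_n$. In a term of Eq.~(\ref{cum}) the symbol $j$ occurs $r+1$ times, so a term without legs has odd $r$. For $F=1$ the constant terms are therefore $\prec q^{-2}$. Inverting $1-m^2S$ in Eq.~(\ref{lead}) gives
\begin{equation}
\E Y_{ab}=\E\cP_2 .
\label{one}
\end{equation}
Now take $F=Y'_{cb}$ with $a,c\ne b$, and put $\mu=mm'$. A constant term with $r\ge2$ either has a leg, or has $r\ge3$ and contains $M_{ai}M_{ib}$. In both cases it is $\prec q^{-3}$. The constant term with $r=1$ is $\delta_{ac}\mu^2S_{ab}+O_\prec(q^{-3})$. The terms of degree one have norm $\prec1/q$ and are covered by Eq.~(\ref{one}). With Eq.~(\ref{lead}) we get
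\begin{equation}
\E[Y_{ab}Y'_{cb}]=\delta_{ac}\,\mu\Big(\mu S_{ab}+\sum_jS_{aj}\E[Y_{jb}Y'_{jb}]\Big)+\E\cP_3 .
\label{two}
\end{equation}
This is a form of the diffusion equation for band matrices \cite{diff}. For $a=c=b$ it holds trivially with $\E\cP_2$ as the error. When we invert $1-\mu S_0$, that error reaches the other values of $a$ with weight $O(q^{-2})$. Using the rotation invariance of the ensemble, we find for $a\ne b$
\begin{equation}
\E[Y_{ab}Y'_{ab}]=\mu^2\big[(1-\mu S_0)^{-1}S\big]_{ab}+\frac{\mu\beta}{1-\mu(1-\beta)}\,\frac{\E\Tr YY'}{N^2}+\E\cP_3 .
\label{profile}
\end{equation}

We return to Eq.~(\ref{Q}) and work up to $\E\cP_3$. By Eqs.~(\ref{M}) and (\ref{two}), $r=1$ contributes $2mN^{-1}\sum_{ij}S_{ij}\E[Y_{ij}Y'_{ij}]$. The terms with $r=2$ have a leg and drop out by Eq.~(\ref{one}). For $r=3$ only the constant term with $t=2$ survives, and it gives $m\mu^2N^{-1}\sum_{ij}\kappa^{(4)}_{ij}$. Larger $r$ contribute nothing. In Eq.~(\ref{profile}) the coefficient of the trace is $1+O(|1-\mu|)$. With $\mu_0=\msc\msc'$, the resolvent identity and Eq.~(\ref{ll}) give
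\[
\frac{\Tr YY'}N=\frac{g(z)-g(z')}{z-z'}+O_\prec(1)=\frac{\mu_0}{1-\mu_0}+O_\prec(1+\Lambda/\eta).
\]
Moreover $\Tr S^2(1-\mu S_0)^{-1}=\Tr S_0^2(1-\mu S_0)^{-1}+O(1)$, and $\partial_z\ln\msc=\msc/(1-\msc^2)$. Applying Eq.~(\ref{iter}) with $n=3$, we arrive at
\[
N\E Q=\partial_zK+\chi+O_\prec(1+\Lambda/\eta),\qquad\chi\text{ regular},\quad\chi\prec N/q^3,
\]
where
\begin{equation}
K(z,z')=-2\ln(1-\mu_0)+\sum_{n\ge2}V_n\mu_0^n,\qquad
V_n=\frac2n\Tr S_0^n+\frac{\delta_{n2}}2\sum_{ij}\kappa^{(4)}_{ij}.
\label{K}
\end{equation}
For Bernoulli entries $\kappa^{(4)}_{ij}=q^{-2}S_{ij}-6S_{ij}^2$. Also $(k/N)\Tr(A_0/k)^n\to\pi^{-1}\int(\sin t/t)^ndt$ for fixed $n\ge2$. Therefore
\begin{equation}
V_n=Nv_n/k+o(N/q^2)\quad\text{for fixed }n,\qquad|V_n|\le C(0.6)^nN/q^2\quad\text{for all }n.
\label{Vn}
\end{equation}

Put $\Gamma_s(z)=|\im z|^{-s}+\sqrt N/q$, so that $|\partial_z^s\partial_{z'}^{s'}K|\le C\Gamma_s(z)\Gamma_{s'}(z')$ for $s,s'\in\{1,2\}$. By symmetry we may assume $|\im z|\le|\im z'|$. Insert $N\E Q$ into Eq.~(\ref{cov0}) and differentiate the errors by Cauchy's estimate. The derivatives of $\chi$ remain $\prec N/q^3$ because $\chi$ is regular. The case $z'=\bar z$, $s'=s$ gives $\|T_s\|_2^2\prec\Gamma_s^2+\Gamma_s\|T_s\|_2$, and so $\|T_s\|_2\prec\Gamma_s$. Then
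\begin{equation}
\E[T_s(z)T_{s'}(z')]=\partial_z^s\partial_{z'}^{s'}K+O_\prec\big((\Lambda+\eta)\,\Gamma_s(z)\Gamma_{s'}(z')\big).
\label{cov}
\end{equation}
Below the height $N^{-1+\delta}$ we have $\Tr G^s\prec N^\delta\eta^{-s}$. Since $\delta$ is arbitrary, for all $0<\eta\le1$
\begin{equation}
\|T_s\|_2\prec\Gamma_s,\qquad\partial_z^{s-1}(\E\Tr G-N\hat m)\prec\eta^{-s}.
\label{all}
\end{equation}

This also settles the unfolding. The number of eigenvalues in a bulk interval $[E_1,E_2]$ differs from $\pi^{-1}\im\int_{E_1+i/N}^{E_2+i/N}\Tr G\,dz$ by at most $C\sum_{\nu,l}(1+N|\lambda_\nu-E_l|)^{-1}\prec1$. Move the contour up to $\eta=1$ and use Eq.~(\ref{all}). This shows that a suitable primitive $\hat N$ of $(N/\pi)\im\hat m$ satisfies Eq.~(\ref{unfold}). For any other choice $\Nb$, apply the interpolation inequality $\|\partial^rf\|_\infty\le C(\|f\|_\infty+\|f\|_\infty^{1-r/n}\|\partial^nf\|_\infty^{r/n})$ with large $n$. It gives $\partial^r(\Nb-\hat N)\prec1$. Thus $N^{-1}\partial_E\Nb$ and its derivatives agree with the semicircle density and its derivatives up to $O_\prec(1/q)$.

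In the {\it fifth step} we turn to $\Delta_3$. Consider the functions on $[0,1]$ that are linear on each half and orthogonal to $1$ and $t$. Let $\psi_1,\psi_2$ be an orthonormal basis of this space, known as Alpert's wavelets \cite{Alpert}. By Pythagoras' theorem,
\begin{equation}
\Delta_3(L;x)=\tfrac12\big[\Delta_3(L/2;x)+\Delta_3(L/2;x+L/2)\big]+Z_1^2+Z_2^2,\qquad
Z_a=\int_0^1\psi_a(t)\,\mathsf n(x+Lt)\,dt .
\label{double}
\end{equation}
We need two identities:
\begin{equation}
-\sum_a\iint\psi_a(t)\psi_a(t')\ln|t-t'|\,dt\,dt'=\ln2,\qquad
\sum_a\Big(\int\psi_a\frac{t^2}2\,dt\Big)^2=\frac{15}{16}\cdot\frac1{720}.
\label{ident}
\end{equation}
For the first, let $c_*$ be the trace of the kernel $-\ln|t-t'|$ on the linear functions on $[0,1]$. By scaling, its trace on the linear functions on one half is $(c_*+\ln2)/2$, and we subtract $c_*$ from twice this. For the second, the squared distance of $t^2/2$ from the linear functions is $1/720$, and from the piecewise linear ones it is $16$ times smaller.

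Let $\varphi_a(t)=-\int_0^t\psi_a$. This function is supported in $[0,1]$ and has integral zero. Then $Z_a=\Tr f(H)$, with $f(E)=\varphi_a((\Nb(E)-x)/L)$. Put $\ell=L/N$. The function $f$ is bounded and supported on an interval of length $O(\ell)$, and $\dot f$ has total variation $O(1/\ell)$. Since $\int f\,d\Nb=0$, we have $\int f\,dE=O(\ell^2)$.

For an analytic function $U$, let $\cF[U]$ be the limit of $\pi^{-1}\int f(E)\im U(E+i\eta)\,dE$ as $\eta\to0$. Thus $Z_a=\cF[\Tr G]$. Taylor's formula in $\eta$ about $\eta=\ell$, with integration by parts in $E$, gives
\begin{equation}
\pi\cF[U]=\int\Big[f\im U-\ell f\re\dot U+\frac{\ell^2}2\dot f\im\dot U\Big]_{\eta=\ell}dE
+\int_0^\ell\frac{\eta^2}2\int\re\dot U(E+i\eta)\,d\dot f(E)\,d\eta .
\label{taylor}
\end{equation}
In the first term, write $U$ as its value at one point plus an integral of $\dot U$. Then $U$ enters with weight $\int f\,dE=O(\ell^2)$. Its derivative enters with total weight $O(\ell^2)$ on the line $\eta=\ell$, and with weight $O(\eta^2/\ell)\,d\eta$ below it. Against these weights, $\Gamma_1$ and $\Gamma_2$ integrate to $O(1+\ell^2\sqrt N/q)$.

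Suppose that $N^\delta\le L\le N^{1-\tau}$. The heights below $N^{-1+\delta/2}$ carry a fraction $O(N^{-\delta/2})$ of this bound, and there we use Eq.~(\ref{all}). Above them we use Eqs.~(\ref{mean}) and (\ref{cov}). As $\cF[N\hat m]=\int f\,d(\hat N-\Nb)\prec\ell$, we find $\E Z_a=O(N^{-c})$. The variance of $Z_a$ is $\cF$ applied in both variables to $\partial_z\partial_{z'}K$, up to $O(N^{-c}(1+\ell^4N/q^2))$.

The logarithm in $K$ is regular when $z$ and $z'$ lie in the same half plane. Otherwise it is $-2\ln(z-z')$ plus a regular function. The regular parts are bounded and contribute $O(\ell^4)$. The singular part contributes
\[
-\frac1{\pi^2}\iint\dot f(E)\dot f(E')\ln|E-E'|\,dE\,dE'=-\frac1{\pi^2}\iint\psi_a(t)\psi_a(t')\ln|t-t'|\,dt\,dt'+O(\ell).
\]
The term $V_n\mu_0^n$ contributes $\pi^{-2}V_n(\int\psi_a\sin n\theta\,dt)^2$, with $\theta$ taken at the unfolded position $x+Lt$. For the semicircle, $\partial_x=\pi(2N\sin^2\theta)^{-1}\partial_\theta$. Since $\psi_a$ annihilates linear functions,
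\[
\int\psi_a\sin n\theta\,dt=\pi^2\ell^2\Big[h_n\int\psi_a\frac{t^2}2\,dt+O(n^3N^{-c})\Big].
\]
Let $\Eb$ denote the average over both the ensemble and $x$. By Eqs.~(\ref{Vn}) and (\ref{ident}),
\begin{equation}
\Eb[Z_1^2+Z_2^2]=\frac{\ln2}{\pi^2}+\Big[\frac{15}{16}+o(1)\Big]\Big(\frac L{L_0}\Big)^4+O(N^{-c})\qquad(N^\delta\le L\le N^{1-\tau}).
\label{long}
\end{equation}

For $L\le N^\delta$ we cannot afford the small powers of $N$ hidden in $\prec$. In the {\it sixth step} we therefore derive loop equations on the scale of the level spacing. Let $E=\Nb^{-1}(x)$, which is a random energy with bounded density, independent of $H$. Define
\[
y_\nu=N\sin\theta\,(\lambda_\nu-E),\qquad z=E+\frac w{N\sin\theta},\qquad
\fs(w)=\frac{g(z)-\cos\theta}{\sin\theta}=\sum_\nu\frac1{y_\nu-w}-\cot\theta .
\]
Let $\delta$ be small, and let all arguments of $\fs$ satisfy $|w|\le10N^\delta$ and $|\im w|\ge N^{-\delta}$. The entries of $G$ are then $\prec N^\delta$. For $X=\prod_{l=1}^n\fs(w_l)$, $n\ge0$, we claim that
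\begin{equation}
\Eb\big[(\fs(w)^2+1+\dot\fs(w))X\big]+2\sum_{l=1}^n\Eb\Big[\partial_{w_l}\frac{\fs(w)-\fs(w_l)}{w-w_l}\prod_{l'\ne l}\fs(w_{l'})\Big]=O(N^{C_n\delta}q^{-1/4}).
\label{loop}
\end{equation}
Average Eq.~(\ref{cum}) over $a=b$, with $F=X$. We have $\partial_{ij}\fs(w_l)=-2\partial_{w_l}G_{ij}(z_l)$, so the terms with $r\ge2$ are $O(N^{C_n\delta}/q)$. Up to this error,
\begin{equation}
\E[(g-m)X]=\frac1N\sum_{ij}S_{ij}\,\E\big[(G_{jj}-m)(GM)_{ii}X+G_{ij}(GM)_{ji}X-(GM)_{ji}\partial_{ij}X\big].
\label{preloop}
\end{equation}
Suppose that we may replace $GM$ by $mG$, and $S_{ij}$ by $1/N$. After division by $m$ we then have
\[
\Eb\Big[\big((g-m)(g-1/m)+\dot g/N\big)X-N^{-2}\sum_{ij}G_{ij}\partial_{ij}X\Big]=O(N^{C_n\delta}q^{-1/4}),
\]
where the formula for $\partial_{ij}\fs$ is used also for $i=j$. Since $m=e^{\pm i\theta}+O_\prec(1/q)$, the expression in brackets is $\sin^2\theta$ times that in Eq.~(\ref{loop}), up to the same error. The factor $\sin^2\theta$ can be removed before averaging over $x$. With $\sigma_j=S_{ij}-1/N$, and Cauchy's formula for $\partial_{w_l}$, it thus suffices to prove
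\begin{equation}
\Eb|(GM-mG)_{ji}|+\Eb\Big|\sum_j\sigma_jG_{jj}\Big|+\Eb\Big|\sum_j\sigma_jG_{ij}G'_{ij}\Big|\prec N^{4\delta}q^{-1/4}.
\label{three}
\end{equation}

Put $\omega_\nu=(1+N|\lambda_\nu-E|)^{-1}$. Then $|\lambda_\nu-z|^{-1}\le CN^{1+2\delta}\omega_\nu$ and $\sum_\nu\omega_\nu^2\prec1$, and the average of $\omega_\nu$ over $x$ is $O(N^{-1}\ln N)$. By the spectral decomposition and the Schwarz inequality, $\Eb|(Gv)_j|\prec N^{2\delta}\|v\|$ for a fixed vector $v$. Column $i$ of $M-m$ has Euclidean norm $\prec q^{-1/2}$ by Eq.~(\ref{M}). It depends on $E$, but it is regular, so Cauchy's formula on a fixed contour writes it as a superposition of fixed vectors with the same bound. This controls the first term of Eq.~(\ref{three}).

For the other two terms we show that eigenvectors are spread evenly around the ring. As in Ref.~\cite{CES}, this follows from an estimate on two resolvents. Define
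\[
B_{\nu\nu'}=N\sum_j\sigma_ju_\nu(j)u_{\nu'}(j),\qquad B_\nu^2=\sum_{\nu':\,|\lambda_{\nu'}-\lambda_\nu|\le2q/N}B_{\nu\nu'}^2 .
\]
At the height $\eta_*=q/N$ we have $\Lambda\le2q^{-1/2}$. By Eq.~(\ref{profile}), $\E(\im G_{ab})^2$ is then the same for all $a\ne b$, up to $O_\prec(q^{-3/2})$. Since $\sum\sigma_j=0$, $\sum|\sigma_j|\le2$ and $|\sigma_j|\le q^{-2}$, for bulk $z_*$ at this height
\[
\frac1{N^2}\E\sum_{\nu\nu'}\frac{\eta_*^2B_{\nu\nu'}^2}{|\lambda_\nu-z_*|^2|\lambda_{\nu'}-z_*|^2}=\sum_{ab}\sigma_a\sigma_b\,\E(\im G_{ab})^2\prec q^{-3/2}.
\]
Integrating over $\re z_*$ gives
\begin{equation}
N^{-1}\E\sum_{\nu\text{ in the bulk}}B_\nu^2\prec q^{-1/2}.
\label{qe}
\end{equation}
Now compare $G(z)$ with $G(z_0)$, where $z_0=E+i\sqrt q/N$. The latter is $e^{i\theta}\delta_{ab}+O_\prec(q^{-1/4})$. In the difference, the eigenvalues with $|\lambda_\nu-E|>\eta_*$ contribute at most $Cq^{-1/2}\max_a\im G_{aa}(E+i\eta_*)\prec q^{-1/2}$ to each entry. Hence
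\[
G_{ab}(z)=e^{i\theta}\delta_{ab}+\sum_{|\lambda_\nu-E|\le\eta_*}r_\nu u_\nu(a)u_\nu(b)+O_\prec(q^{-1/4}),\qquad|r_\nu|\le CN^{1+2\delta}\omega_\nu .
\]
Insert this into the last two sums of Eq.~(\ref{three}). Use $u_\nu(i)^2\prec1/N$ and the Schwarz inequality in $\nu'$. Both sums are $\prec N^{4\delta}(q^{-1/4}+\sum_\nu\omega_\nu B_\nu)$, with $\nu$ in the bulk. Averaging over $x$ and using Eq.~(\ref{qe}) proves Eq.~(\ref{three}), and hence Eq.~(\ref{loop}).

In the {\it seventh step} we draw two consequences of Eq.~(\ref{loop}). Fix $\delta$ so small that its right side is $O(N^{-5\delta})$ for $n\le6$. Norms now refer to $\Eb$. We first use the moment argument of Bourgade, Mody and Pain \cite{BMP}. Let $y=\im w\ge1$ and $P=\fs(w)^2+1$, and take $X=P\overline P^2$ by linearity. We have $|\dot\fs|\le|\fs|/y$, $\sum_\nu|y_\nu-w|^{-3}\le|\fs|/y^2$ and $|\fs|^2\le1+|P|$. So $\rho=\|P\|_4$ obeys
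\[
\rho^4\le Cy^{-1}(1+\rho)^{1/2}\rho^3+Cy^{-2}(1+\rho)\rho^2+Cy^{-4},
\]
which gives $\rho\le C/y$. Put $\fs_0(w)=\fs(w)-i\operatorname{sgn}\im w$. As $|\fs+i|\ge1$ in the upper half plane,
\begin{equation}
\|\fs_0(w)\|_4\le C/y,\qquad\|\dot\fs(w)\|_4\le C/y^2 .
\label{sharp}
\end{equation}
The first bound extends to $y<1$ because $y|\fs|$ increases with $y$, and the second follows from it by Cauchy's estimate.

Next take $X=\fs_0(w')$, and write $\fs^2+1=2i\fs_0+\fs_0^2$ for $\im w>0$. Let $y\ge1$ be the smaller of $|\im w|$ and $|\im w'|$. Equations (\ref{loop}) and (\ref{sharp}) give
\[
\Eb[\fs_0(w)\fs_0(w')]=-\frac2{(w-w')^2}+O(y^{-3})
\]
for opposite half planes, and $O(y^{-3})$ for the same half plane. The leading term is the singular kernel of the fifth step.

For the relevant eigenvalues, $\Nb(\lambda_\nu)-x=(y_\nu/\pi)[1+O_\prec(1/q)]$. Hence $Z_a=\sum_\nu\varphi_a(y_\nu/\pi L)+O_\prec(N^\delta/q)$. Apply Eq.~(\ref{taylor}) to this sum, in the variable $w$, with $U=\fs_0$ and with $L$ in place of $\ell$. The test function has integral zero, so only $\dot\fs$ enters. By Eq.~(\ref{sharp}), the heights below $y_*=L^{5/6}$ contribute $O(y_*/L)$. Above them, the error in the kernel contributes $O(L^4y_*^{-5})$. Therefore
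\begin{equation}
\Eb[Z_1^2+Z_2^2]=\frac{\ln2}{\pi^2}+O(L^{-1/6})\qquad(4\le L\le N^\delta).
\label{short}
\end{equation}

The second consequence uses a theorem of Bourgade and Huang (Theorem 1.9 of Ref.~\cite{BH}, for the orthogonal class). Let a sequence of random functions, each a real constant plus $\sum_\nu(y_\nu-w)^{-1}$, have finite moments of all orders. Suppose that for every $n$ the left side of Eq.~(\ref{loop}) tends to zero, uniformly on compact subsets of $\mathbb C\setminus\mathbb R$. The theorem states that the points $y_\nu$ then converge in law, in the vague topology, to the GOE bulk process of density $1/\pi$. It applies here, because on a compact set $\delta$ may be taken as small as we like for each $n$.

Now $\Delta_3(L;x)$ is a continuous function of $L$ and of the point configuration. It is at most the square of the number of levels in the window, which has a bounded fourth moment for bounded $L$ by Eq.~(\ref{sharp}). Thus $\Delta_3(L)\to\Delta_3^{\rm GOE}(L)$, uniformly for bounded $L\ge1$. Passing to the limit in Eqs.~(\ref{double}) and (\ref{short}) also gives
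\begin{equation}
\Delta_3^{\rm GOE}(L)-\Delta_3^{\rm GOE}(L/2)=\pi^{-2}\ln2+O(L^{-1/6}).
\label{goe}
\end{equation}

All these estimates are uniform when the range of $x$ is translated by at most $N^{1-\tau}$. Fix a large $L_*$. For $L\ge2L_*$, iterate Eq.~(\ref{double}) until the length lies in $[L_*,2L_*)$, which takes $O(\ln N)$ halvings. At each halving use Eq.~(\ref{long}) or (\ref{short}), and subtract Eq.~(\ref{goe}). Since $\frac{15}{16}\sum_{j\ge0}16^{-j}=1$ and $N^\delta/L_0\to0$, we obtain
\[
\Delta_3(L)-\Delta_3^{\rm GOE}(L)=[1+o(1)](L/L_0)^4+O(L_*^{-1/6})+o(1).
\]
Letting $L_*\to\infty$ after $N\to\infty$ completes the proof of Eq.~(\ref{main}).

The result is simplest in the small-world regime $p\to0$, where the term $n=2$ dominates. As $h_2=-\cos\theta/\sin^5\theta$,
\begin{equation}
L_0\simeq\left[\frac{2880\,N^3pk}{\pi^2\langle\cos^2\theta/\sin^{10}\theta\rangle}\right]^{1/4}.
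\end{equation}
At given $N$, the range therefore measures $pk$, the mean number of shortcuts at a node. The mode $\sin2\theta$ of the staircase is a dilation of the whole spectrum, which differs from one network to the next. The straight line fit in $\Delta_3$ removes the value and the slope of this mode and leaves only its curvature. This explains the fourth power in Eq.~(\ref{main}), and why the range exceeds the scale found in Ref.~\cite{He}.

Equation (\ref{vn}) also shows where the range is a faithful measure of randomness. Each $v_n$ with $n\ge3$ decreases with $p$, and $v_2$ decreases as long as $4p^2<2-p$. Hence $L_0$ increases strictly for $p\le0.59$, which is the trend reported in Ref.~\cite{JB}. It does not saturate at $p=0.05$. There $v_2>4.6$, against $v_2=1/2$ at $p=1$, so $L_0$ is less than $0.58$ of its Erd\H{o}s--R\'enyi value. Near $p=1$ the trend is reversed, because $v_2=\frac12-\frac32(1-p)^2+O((1-p)^3)$ and the other $v_n$ are $O((1-p)^3)$. A network that keeps a little of its lattice thus follows the GOE slightly farther than a completely random one.

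In conclusion, $\Delta_3$ follows the GOE curve, additive constant included, for all $L\ll L_0$, and leaves it by a quartic law with an explicit coefficient. The proof assumes independent edges, a common unfolding for the ensemble, and $pk\ge N^\epsilon$. It does not cover rewiring that conserves the number of edges, unfolding fitted to each network separately, or the bounded degrees simulated in Ref.~\cite{JB}. Finding the range in those settings remains open.

\end{document}
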